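# Steady compressible flow in two-dimensional channels: existence and cross-channel distributions at subsonic Mach numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady pressure-driven flow in a two-dimensional channel using the full Navier–Stokes–Fourier equations, with velocity slip and a temperature jump at the walls. The equation of state is that of an arbitrary stable single-phase fluid. The only small parameter, $\tau$, measures the fractional pressure drop over one entrance length. We prove that exact solutions exist across any given compact range of pressures, uniformly in the Reynolds number. The Mach number may approach the isothermal sonic value if the slip length is large enough. Every symmetric solution near a local Poiseuille flow agrees with a universal profile to all orders in $\tau$, apart from exponentially decaying end effects. We obtain the velocity, temperature, and density distributions with error bounds. For an ideal gas the density is highest in the middle of the channel, contrary to a Bernoulli formula proposed earlier. The excess contains the factor $1/(1-M^2)$, where $M$ is the isothermal Mach number.

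## 1. Introduction

Channel flow is a standard setting for comparing molecular simulation with hydrodynamics. Sun and Ebner [1] simulated a Lennard-Jones fluid flowing from a source to a vacuum at a Mach number near 0.5. They found a nearly parabolic velocity with wall slip, a temperature poorly fitted by the incompressible quartic, and a density that varies across the channel. They described the density by an isentropic Bernoulli argument,

$$\rho=\frac{\rho_0}{1+u^2/2c^2},\tag{1}$$

where $c$ is the speed of sound.

Much formal theory has been developed for such flows. It includes lubrication solutions with slip [2] and perturbation series for isothermal flow [3–5]. Van den Berg *et al.* [6] calculated the competition between viscous heating and cooling by expansion, assuming a parabolic velocity. There are fewer proofs. Ciuperca *et al.* [7] derived the compressible Reynolds equation for a barotropic film. Mucha and Piasecki [8] constructed barotropic flows near a force-driven Poiseuille flow of constant density, with viscosity large compared with the wall friction. Most recently, Chen, Ju, and Pu [9] justified the low-Mach-number expansion of isothermal pressure-driven flow in a fixed rectangle at small Reynolds number. They left the heat-conducting case open.

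The formal calculations have no error bounds, and the theorems have no energy equation. Yet the energy equation is what determines the density across the channel.

Here we treat the full equations, with no restriction on the Reynolds number and with large density changes along the channel. We prove existence and the decay of end effects, and we replace Eq. (1) by a formula with a proved error bound. We borrow streamline coordinates from Refs. [8,9]. A positivity property of symmetric Poiseuille flow, of the kind used by Rabier [10], provides the uniformity in Reynolds number.

Section 2 sets up the model and proves three lemmas. Section 3 gives the theorems and the distributions, and Sec. 4 discusses their scope and their relation to the simulation.

## 2. Model and analytical methods

### Equations

Lengths are measured in the half-width $h$ and temperature in the wall temperature $T_0$. Pressure, density, and viscosity are measured in reference values $p_*,\rho_*,\mu_*$. The velocity unit is $u_*=J/\rho_*h$, where $J$ is the mass flux through half the channel. The units of $c_p$ and $\kappa$ are $p_*/\rho_*T_0$ and $\mu_*p_*/\rho_*T_0$. Put ${\rm Re}=J/\mu_*$ and $m=\rho_*u_*^2/p_*$. With ${\bf u}=(u,v)$, the equations are

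$$\begin{aligned}
&\nabla\cdot(\rho{\bf u})=0,\qquad {\rm Re}\,\rho\,{\bf u}\cdot\nabla{\bf u}+({\rm Re}/m)\nabla p=\nabla\cdot\sigma,\\
&{\rm Re}\,(\rho c_p{\bf u}\cdot\nabla T-\alpha T\,{\bf u}\cdot\nabla p)=\nabla\cdot(\kappa\nabla T)+m\,\sigma:\nabla{\bf u},
\end{aligned}\tag{2}$$

where $\sigma=\mu(\nabla{\bf u}+\nabla{\bf u}^{\sf T})+\lambda(\nabla\cdot{\bf u})\mathbb 1$. We write $\alpha=-\partial_T\ln\rho$, $\beta=\partial_p\ln\rho$, and $\mu_L=2\mu+\lambda$.

We consider symmetric flows on $0<y<1$, so that $v=u_y=T_y=0$ at $y=0$. At the wall $y=1$,

$$v=0,\qquad u_y+u/b=0,\qquad T_y+(T-1)/j=0,\qquad b=b_1/\eta .\tag{3}$$

The number $\eta\in(0,1]$ sets the size of the slip length $b$.

Fix a compact pressure interval $\mathcal I$. The quantities $\rho,c_p,\mu,\lambda,\kappa,b_1,j$ are smooth functions of $(p,T)$ near $\mathcal I\times\{1\}$. We assume that $\mu+\lambda\ge0$, and that $\rho,c_p,\mu,\kappa,b_1,j$ and the adiabatic compressibility $\beta_S=\beta-\alpha^2T/\rho c_p$ are positive. Define

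$$\delta=\frac1{1+{\rm Re}},\quad r=1-\delta,\quad \varepsilon=\frac mr,\quad \tau=\varepsilon\eta,\quad M^2=\frac{m\beta}{\rho}\Big|_{T=1}.$$

Thus $M$ is the mean velocity divided by the isothermal sound speed. Throughout we assume

$$m\le{\rm Re},\qquad M\le M_*<1\ \text{ on }\mathcal I.\tag{4}$$

The first condition says only that $\mu_*u_*/h\le p_*$. By (4), $\varepsilon=m+m/{\rm Re}$ is bounded, so $\tau\lesssim\eta$.

Constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on the material functions, $\mathcal I$, $M_*$, and any indicated subscripts. They never depend on ${\rm Re}$, $m$, or $\eta$. We enlarge $\mathcal I$ slightly when necessary.

### Streamline coordinates

Let $X=\delta x$. Let $\psi\in[0,1]$ be the mass stream function, and let $y=Y(X,\psi)$ be the streamlines. Then

$$v=\delta uY_X,\qquad \partial_y=Y_\psi^{-1}\partial_\psi,\qquad \partial_x=\delta\partial_X-\delta Y_X\partial_y .$$

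Write

$$p=P(X)+\varepsilon\delta\pi,\qquad \int_0^1\pi\,d\psi=0,\qquad P_X=\varepsilon a,\qquad u=\hat u/\rho(P,1).$$

So $P$ is the flux-averaged pressure. The unknown is $z=(\hat u,Y,T,\pi,a)$, with $Y=0,1$ at $\psi=0,1$ and $\hat u_\psi=T_\psi=0$ at $\psi=0$. Equations (2) and (3) become $\mathcal F(z,P)=0$. The components of $\mathcal F$ are

$$\begin{aligned}
&\rho uY_\psi-1,\\
&r\rho u\,{\bf u}_X+a{\bf e}_x+\nabla\pi-\nabla\cdot\sigma,\\
&r\rho c_puT_X-\nabla\cdot(\kappa\nabla T)-m[\alpha Tu(a+\delta\pi_X)+\sigma:\nabla{\bf u}],
\end{aligned}$$

and the two Robin expressions in (3). We replace $P_X$ by $\varepsilon a$ wherever it arises, so that $P$ itself is never differentiated.

The local Poiseuille state $z^0(P)$ has $T=1$, $\pi=0$, and

$$u=U(y)=\frac{\Gamma}{2\mu}(1+2b-y^2),\qquad a=a_0=-\Gamma,\qquad \Gamma=\frac{3\mu}{\rho(1+3b)},\tag{5}$$

with $\psi=\rho\int_0^yU$ and coefficients evaluated at $(P,1)$. Note that $U\gtrsim1$ and that $\Gamma$ is comparable to $\eta$. Also, $z^0$ differs by $O(\eta)$, with all derivatives, from the $P$-independent state $(1,\psi,1,0,0)$.

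### Norms

Let $\xi$ be the Fourier variable of $X$, and put $k=\delta\xi$ and $\omega^2=1+|\xi|+k^2$. Since $|\xi|=r|\xi|+|k|$, we have $\omega^2\lesssim1+r|\xi|+k^2$. With $|\cdot|$ the $L^2(0,1)$ norm, define

$$|f|_G=\omega^2|f|+(1+|k|)|f_\psi|,\qquad |f|_E=\omega^2|f|+|f_{\psi\psi}|.$$

For wall values put $|g|_\partial=\omega^{1/2}|g|$. We use the standard inequalities $\omega|f_\psi|\lesssim|f|_E$ and $|f(1)|_\partial\lesssim\omega|f|+|f_\psi|$.

A perturbation $\zeta=(\hat u_1,Y_1,\theta,\pi,a)$ of $z$ has the norm

$$|\zeta|=|\hat u_1|_E+|\theta|_E+|\partial_\psi Y_1|_G+|kY_1|_E+(1+\varepsilon\delta|k|)(|a|+|k\pi|+|\pi_\psi|).$$

A value $(g,{\bf f},f_3,g_1,g_2)$ of $\mathcal F$ has the norm

$$D=|g|_G+|{\bf f}|+|f_3|+|g_1|_\partial+|g_2|_\partial .$$

Each of these gives a norm on the strip, $\|f\|^2=\int(1+\xi^2)|\hat f(\xi)|^2d\xi$. For an $X$-interval $I$, $\|f\|_I$ is the infimum over extensions from $I$.

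### The linear problem

Linearize in $z$ at $(z^0(P_0),P_0)$, with $P_0$ constant, and use $y$ as the transverse variable. Put

$$\phi=-UY_1,\qquad {\bf w}=(\hat u_1/\rho-U_yY_1,\,-ik\phi),\qquad \Pi=\pi+a/ik,$$

together with $s=r\rho\xi$ and $\nabla=(ik,\partial_y)$. The term $-U_yY_1$ converts a perturbation on a streamline into one at fixed $y$.

Discard the terms whose coefficients contain $\varepsilon a_0$, $\varepsilon U_y$, $\varepsilon/b$, or their derivatives. These factors are all $O(\tau)$. What remains is an operator $L=L_{P_0}$, and $L\zeta=(g,{\bf f},f_3,g_1,g_2)$ reads

$$w_1=\phi_y+U\nu,\qquad \nu=g+\alpha\theta-\beta\varepsilon\delta\pi,\tag{6a}$$

$$\begin{aligned}is(U{\bf w}-U_y\phi\,{\bf e}_x)&+\nabla\Pi-\mu\nabla^2{\bf w}-(\mu+\lambda)\nabla(\nabla\cdot{\bf w})\\
&={\bf f}+\mu_T\big((U_y\theta)_y,\,ikU_y\theta\big)+\beta U(m\rho U-i\mu_L\varepsilon\delta k)\,a\,{\bf e}_x,\end{aligned}\tag{6b}$$

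$$isc_pU\theta-\kappa\nabla^2\theta=f_3+im\alpha Uk\Pi,\tag{6c}$$

$$\partial_yw_1+w_1/b=g_1-U\theta\,\partial_T(1/b),\qquad \theta_y+\theta/j=g_2\qquad(y=1).\tag{6d}$$

Here $\phi$ vanishes at both ends, and $\partial_yw_1=\theta_y=0$ at $y=0$. The last term in (6b) comes from differentiating the factor $1/\rho(P,1)$ in $u$.

**Lemma 1.** *If $\tau$ is small enough, (6) is uniquely solvable for every real $\xi$, and $|\zeta|\lesssim D$.*

*Proof.* Take $\xi\ne0$ first. Let $F$ be smooth and supported in $[0,1)$, with $F(t)=t^2/2$ near $0$.

*Step 1: temperature.* Subtracting $-g_2\omega^{-1}F'(\omega(1-y))$ from $\theta$ removes $g_2$. Test (6c) with $\theta$. The imaginary part controls $|s||\theta|$, the real part controls $(1+k^2)|\theta|$, and the equation then controls $\theta_{yy}$. Hence

$$|\theta|_E\lesssim D+m|k\Pi|.\tag{7}$$

*Step 2: velocity for given $\nu$.* Let ${\bf f}^\circ$ and $g_1^\circ$ be the full right sides of (6b) and of the slip condition. We claim that

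$$|{\bf w}|_E+|\nabla\Pi|\lesssim|{\bf f}^\circ|+|\nu|_G+|g_1^\circ|_\partial.\tag{8}$$

Solve $\phi_1''-k^2\phi_1=-(U\nu)_y$ with zero end values. Then $|\phi_1'|+(1+|k|)|\phi_1|\lesssim|\nu|$. The field $(\phi_1'+U\nu,-ik\phi_1)$ has $\partial_yw_1=k^2\phi_1$, so its $E$ norm is $\lesssim|\nu|_G$. Subtracting it removes $\nu$. The remaining wall datum $g^\circ$ is removed by the stream function $g^\circ\omega^{-2}F(\omega(1-y))$, whose velocity has $E$ norm $\lesssim|g^\circ|_\partial$. We may therefore assume $\nu=g_1^\circ=0$.

Testing with ${\bf w}$ now gives

$$\mu|\nabla{\bf w}|^2+\frac\mu b|w_1(1)|^2+is\int\big(U|{\bf w}|^2-U_y\phi\bar\phi_y\big)dy=\langle{\bf f}^\circ,{\bf w}\rangle .$$

The integral has real part $\int U|{\bf w}|^2-(\Gamma/2\mu)\int|\phi|^2$. Since $\phi(0)=0$,

$$\int_0^1\big[(1-y^2)|\phi_y|^2-2|\phi|^2\big]dy=\int_0^1y^2(1-y^2)\,|(\phi/y)_y|^2dy\ge0 .$$

So that real part is at least $U(1)|{\bf w}|^2$. Taking imaginary parts in the tested equation gives $|s||{\bf w}|\lesssim|{\bf f}^\circ|$, which bounds the whole inertial term. Taking real parts and using Poincaré's inequality ($\int w_1=0$, $w_2(0)=0$) gives $(1+|k|)|\nabla{\bf w}|\lesssim|{\bf f}^\circ|$.

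Since $\partial_y^2w_2=-ik\partial_yw_1$, the second component of (6b) bounds $\Pi_y$. The first component has the form $ik\Pi=\mu\partial_y^2w_1+f'$ with $|f'|\lesssim|{\bf f}^\circ|$. Divide $[0,1]$ into intervals of length about $1/(1+|k|)$. On each, test against a bump function, integrate by parts once, and apply Poincaré's inequality to $k\Pi$. Summing gives

$$|k\Pi|\lesssim(1+|k|)|\partial_yw_1|+|f'|+|\Pi_y|\lesssim|{\bf f}^\circ|.$$

This also bounds $\partial_y^2w_1$ and proves (8).

Because $\pi$ has zero mean, $|\nabla\Pi|$ is comparable to $|a|+|k\pi|+|\pi_\psi|$. We recover $Y_1$ and $\hat u_1$ from (6a) and the definition of ${\bf w}$. Equations (7) and (8) then yield

$$|\zeta|\lesssim D+\varepsilon(1+\delta|k|)|\nabla\Pi|.\tag{9}$$

Fix a small $c_0$. If $\varepsilon\le c_0$ and $\varepsilon\delta|k|\le c_0$, the last term can be absorbed, and the estimate follows.

For the other cases put $q=\varepsilon\delta a/ik$ and ${\bf W}={\bf w}-\beta qU{\bf e}_x$. Then

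$$d:=\nabla\cdot{\bf W}=ikU(g+\alpha\theta-\beta\varepsilon\delta\Pi).\tag{10}$$

The field ${\bf W}$ obeys the same boundary conditions as ${\bf w}$. It satisfies (6b) with the last term replaced by $\beta q\,(\mu U_{yy},\,ik(\mu+\lambda)U_y)$.

*Step 3: $\varepsilon\le c_1\le c_0$ and $\varepsilon\delta|k|>c_0$.* Here $|k|\ge1$. Eliminate $\Pi$ by (10). This gives a Lamé system for ${\bf W}$ in which $\lambda$ acquires the addition $(i\beta\varepsilon\delta kU)^{-1}$, which is purely imaginary and bounded in $C^1$. The data of this system are $\lesssim D':=D+\varepsilon|\nabla\Pi|$, because $1/\varepsilon\delta\le|k|/c_0$.

Since $|\xi|\le\varepsilon k^2/c_0$, inertia is dominated by viscosity when $c_1$ is small. Testing with ${\bf W}$ and taking real parts gives $|k||\nabla{\bf W}|\lesssim D'$. The equations then bound ${\bf W}_{yy}$, since the coefficients of the highest derivatives have modulus at least $\mu$. Returning to (10), we get $\varepsilon\delta|k||\nabla\Pi|\lesssim D'$. For $c_1$ small, (9) closes.

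*Step 4: $\varepsilon>c_1$.* Now $\eta\le\tau/c_1$ is small, and $L$ differs by $O(\eta)$ from its value at $\eta=0$. It suffices to treat $\eta=0$, where $U=1/\rho$. Remove $g_1$ as in Step 2.

Let $\Lambda_N$ and $\Lambda_R$ denote $k^2-\partial_y^2$ with Neumann conditions and with the homogeneous temperature conditions, respectively. Test the momentum equation with $\nabla\cos n\pi y$. The vorticity vanishes at both ends, so

$$\Pi-(\mu_L+ir\xi\Lambda_N^{-1})\,d=\Phi,\qquad|\nabla\Phi|\lesssim D.$$

Let $\theta_0$ solve the temperature problem without its $\Pi$ term, so that $|\theta_0|_E\lesssim D$. Using (6c) and (10), we obtain

$$\Pi+\rho^{-1}\big(i\mu_L\varepsilon\delta k-mk^2\Lambda_N^{-1}\big)B\Pi=\Phi_1,\tag{11}$$

where

$$B=\beta-\frac{\alpha^2}{\rho}\,ir\xi\,(ir\xi c_p+\kappa\Lambda_R)^{-1},\qquad \Phi_1=\Phi+\frac{ik}\rho(\mu_L+ir\xi\Lambda_N^{-1})(g+\alpha\theta_0).$$

Since $k^2\Lambda_N^{-1}\le1$, we have $|\nabla\Phi_1|\lesssim D$.

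The operator $B$ is normal, and its spectrum lies on the circle with diameter $[\beta_S,\beta]$. Hence $\|B^{-1}\|\le1/\beta_S$, and the Hermitian part of $B^{-1}$ is at least $1/\beta$. Testing (11) with $B\Pi$ gives

$$\beta^{-1}(1-M^2)\,|B\Pi|\le|\Phi_1|.$$

Equation (11) then gives $(1+\varepsilon\delta|k|)|k\Pi|\lesssim D$, and (7) gives $|\theta|_E\lesssim D$.

Now use (11) again, with $\theta$ in place of $\theta_0$ and $\beta$ in place of $B$. In this form it is diagonal in the cosine basis. Its multipliers have real part at least $1-M^2$ and imaginary part $\mu_L\varepsilon\delta k\beta/\rho$. Thus $(1+\varepsilon\delta|k|)|\nabla\Pi|\lesssim D$, and (9) closes.

*Step 5: solvability.* At $\varepsilon=0$ the temperature decouples. The remaining problem for $\phi$ is coercive up to a compact term and is injective by Step 2, so it is solvable. The estimate holds as $\varepsilon$ increases to its given value with $\delta,\eta,\xi$ fixed. The method of continuity therefore gives solvability. In the variables $\zeta$, the operator is polynomial in $\xi$, so both conclusions extend to $\xi=0$. ∎

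By Plancherel's theorem, $L^{-1}$ is uniformly bounded on the strip. Now let $\chi(X)$ be supported in $I$, with $n$th derivative $O(\ell^{-n})$ for some $\ell\ge1$. Each term of $[L,\chi]$ is a term of $L$ with at least one $X$-derivative moved onto $\chi$. Consequently

$$\|\chi\zeta\|\lesssim\|\zeta\|_I,\qquad\|[L,\chi]\zeta\|\lesssim\ell^{-1}\|\zeta\|_I .\tag{12}$$

The first bound also holds in the norm for values of $\mathcal F$.

### The nonlinear terms

A *window* is an interval $I=[X_0-2\ell,X_0+2\ell]$.

**Lemma 2.** *Let $(z,P)$ and $(\tilde z,\tilde P)$ each obey $P_X=\varepsilon a$ and $\|z-z^0(P_0)\|_I+|P(X_0)-P_0|\le\varrho$. If $\varrho+\tau$ is small enough, depending on $\ell$, then*

$$\|\mathcal F(z,P)-\mathcal F(\tilde z,\tilde P)-L(z-\tilde z)\|_I\le C_\ell\big[(\varrho+\tau)\|z-\tilde z\|_I+(\varrho+\eta)|P(X_0)-\tilde P(X_0)|\big].$$

*Proof.* Let $H=\{f:f,f_X\in L^2\}$ and $A=\{f:f,f_\psi\in H\}$. The one-dimensional Sobolev inequality in each variable shows that $A$ is an algebra of bounded continuous functions and that $AH\subset H$. With uniformly equivalent norms,

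$$G=\{f\in A:f_X,\ \delta f_{X\psi},\ \delta^2f_{XX}\in H\},\qquad E=\{f\in G:f_{\psi\psi}\in H\}.$$

Thus $\delta f_X\in A$ for $f\in G$, and $f_\psi\in A$ for $f\in E$. By the Leibniz and chain rules, $G$ and $E$ are algebras on which smooth functions act smoothly, uniformly in $\delta$.

The wall norm is equivalent to $\|\cdot\|_{H^{5/4}}+\delta^{1/2}\|\cdot\|_{H^{3/2}}$. It is uniformly an algebra norm, by the standard bound $\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}$.

Up to smooth background values, $u,v,T$ lie in $E$, while $p$, $Y_\psi$, and $\delta Y_X$ lie in $G$. So the first component of $\mathcal F$ lies in $G$. Let $\partial$ stand for $\delta\partial_X$ or $\partial_\psi$. The viscous, conductive, and dissipative terms have the forms $c\,\partial\partial f$ and $c\,\partial c'\,\partial f$, with $c,c'\in G$ and $f\in E$, so they lie in $H$. The remaining interior terms are products of an element of $A$ and an element of $H$. The factors produced by $P_X=\varepsilon a$ are $\varepsilon a\in A$ and $\varepsilon\delta^2a_X\in H$. The wall terms are products of traces. Hence $\mathcal F$ is uniformly $C^2$ near $(z^0(P_0),P_0)$, with $P$ treated as an independent variable in $G$.

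At that state, the $z$-derivative of $\mathcal F$ is $L+O(\tau)$. The $P$-derivative is multiplication by a smooth function whose first component vanishes. This function is $O(\eta)$, as follows by differentiating $\mathcal F(z^0(P),P)=O(\tau)$ in $P$ and using $\partial_Pz^0=O(\eta)$. Its contribution is therefore $\lesssim\eta\|P-\tilde P\|_{H^2(I)}$.

Finally, write $\Delta=|P(X_0)-\tilde P(X_0)|$. The relation $P_X=\varepsilon a$ gives

$$\|P-\tilde P\|_{H^2(I)}\le C_\ell(\Delta+\varepsilon\|z-\tilde z\|_I),\qquad \|P-\tilde P\|_{G,I}\le C_\ell(\Delta+\|z-\tilde z\|_I).$$

Likewise $\|P-P_0\|_{G,I}\le C_\ell(\varrho+\tau)$. The mean value theorem completes the proof. ∎

### Universal profiles

A *profile* is a smooth function $z(P,\psi)$. Solving $P_X=\varepsilon a(P)$ turns it into a *profile flow* $z(P(X),\psi)$. Its residual $\mathcal R(z)$ is $\mathcal F$ with $\partial_X$ replaced by $\varepsilon a\partial_P$. For profiles, $O(\cdot)$ bounds include every derivative in $P$ and $\psi$.

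**Lemma 3.** *Let $L_P(0)$ be the operator (6) at $\xi=0$, and define*

$$z^{N+1}=z^N-L_P(0)^{-1}\mathcal R(z^N).\tag{13}$$

*For $\tau$ small, depending on $N$, we have $\mathcal R(z^N)=O_N(\tau^{N+1})$ and $z^{N+1}-z^N=O_N(\tau^{N+1})$.*

*Proof.* At $\xi=0$, (6) is a system of ordinary differential equations solved for its highest derivatives. Lemma 1 and repeated differentiation show that $L_P(0)^{-1}$ preserves these bounds. Clearly $\mathcal R(z^0)=O(\tau)$.

Suppose $z=z^0+O(\tau)$. Then $\varepsilon a$ and $\varepsilon\partial_Pz$ are both $O(\tau)$. So a change $\zeta=O(\tau^n)$, $n\ge1$, alters each $(\varepsilon a\partial_P)^iz$ with $i\ge1$ by only $O(\tau^{n+1})$. Hence $\mathcal R(z+\zeta)=\mathcal R(z)+L_P(0)\zeta+O(\tau^{n+1})$, and induction applies. ∎

We need the first iterate explicitly. The first and the wall components of $\mathcal R(z^0)$ vanish. The momentum component is $-M^2a_0{\bf e}_x+O(\tau\eta)$, and the energy component is $-m(\alpha Ua_0+\mu U_y^2)+O(\tau^2)$.

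The correction is $O(\tau)$. Denoting its last entry by $a_1$, we find from (6b) and (6d) that

$$(1-M^2)a_1-\mu\partial_y^2w_1=M^2a_0+O(\tau\eta),\qquad \pi_y=O(\tau\eta),\qquad \partial_yw_1(1)=O(\tau\eta).$$

Integrating across the channel, and then using (6c), gives

$$a_0+a_1=-\frac{\Gamma}{1-M^2}+O(\tau\eta),\qquad \partial_yw_1=O(\tau\eta),\qquad \varepsilon\delta\pi=O(\tau^2),\tag{14}$$

$$\kappa\theta_{yy}=m\Big(\frac{\alpha\Gamma U}{1-M^2}-\mu U_y^2\Big)+O(\tau^2).\tag{15}$$

## 3. Results

The constants $\ell$ (large) and $\varrho_0$ (small) are fixed in the proofs below. Call a solution on a channel segment *regular* if $P\in\mathcal I$ and $\|z-z^0(P(X_0))\|_I\le\varrho_0$ on every window in the segment. Since $\varrho_0$ does not depend on $\tau$, this permits disturbances much larger than the effects to be calculated.

**Theorem 1 (existence).** *There is $\tau_0>0$ with the following property. Whenever (4) holds and $\tau\le\tau_0$, Eqs. (2) and (3) have an exact regular solution along which $P$ decreases strictly through the whole interval $\mathcal I$. It has $u,v,T\in H^2$ and $p\in H^1$.*

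*Proof.* Let $(z^*,P^*)$ be the profile flow with $N=2$. By (14), $-P^*_X$ is comparable to $\tau$. So $P^*$ crosses a neighborhood of $\mathcal I$ on an interval $[0,n\ell]$ with $n\lesssim1/\tau$.

Take a partition of unity $\chi_i(X)=\chi(X/\ell-i)$, with $\chi$ supported in $(-1,1)$. Put $\tilde\chi_i=\chi_{i-1}+\chi_i+\chi_{i+1}$ and $L_i=L_{P^*(i\ell)}$. For data $f$ supported in $[0,n\ell]$, define

$$Rf=\sum_{i=0}^n\tilde\chi_iL_i^{-1}(\chi_if),\qquad z=z^*+Rf,\qquad P=P^*+\varepsilon\int_0^X(a-a^*)\,dX'.$$

We seek a fixed point of

$$\mathcal Tf=\Big(\sum_{i=1}^{n-1}\chi_i\Big)\big[f-\mathcal F(z,P)\big].$$

At such a point, $\mathcal F=0$ on $[\ell,(n-1)\ell]$.

Use the norm $|||f|||=\max_ie^{-K\tau i}\|\chi_if\|$, with $K\tau\le1$, and the ball $|||f|||\le\tau^{5/2}$. On this ball $P-P^*$ and the window norms of $Rf$ are at most $C_\ell e^{CK}\tau^{3/2}$. For small $\tau$, Lemma 2 therefore applies on every window with $\varrho\le C_\ell\tau$.

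Let $I_i$ be the window centered at $i\ell$. Lemma 1, Eq. (12), and $\|L_i-L_{i+1}\|\lesssim\ell\tau$ give

$$\|Rf\|_{I_i}\lesssim e^{K\tau i}|||f|||,\qquad \|L_iRf-f\|_{I_i}\le(C/\ell+C_\ell\tau)\,e^{K\tau i}|||f|||.$$

For two elements of the ball, summing a geometric series gives

$$\eta\,|P-\tilde P|(i\ell)\le C_\ell\tau\sum_{i'\le i+4}e^{K\tau i'}|||f-\tilde f|||\le\frac{C_\ell}{K}\,e^{K\tau i}|||f-\tilde f|||.$$

By Lemma 2, the Lipschitz constant of $\mathcal T$ is at most $C/\ell+C_\ell/K+C_\ell\tau$. Choose $\ell$, then $K$, then $\tau_0$, so that this is below $1/2$. Since $|||\mathcal T0|||\le C_\ell\tau^3$, the map $\mathcal T$ is a contraction of the ball.

The resulting solution is within $O(\tau)$ of the local Poiseuille state on each window, so it is regular. It has $a=a^*+O(\tau^2)<0$. The coordinate map is $C^1$ and $H^2$ with $Y_\psi\gtrsim1$, so the solution transfers to $(x,y)$. ∎

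**Theorem 2 (loss of memory of the ends).** *There is $c>0$, and for every $N$ there are $\tau_N$ and $C_N$, with the following property. Assume (4) and $\tau\le\tau_N$, and take any regular solution. Consider a section at distance $d\ge2\ell(1+{\rm Re})$ from the nearer end. There $\rho,u,v,T,p$, and $a$ differ from their values in the profile flow $z^N$ with the same $P$ by at most*

$$C_N\big(\tau^{N+1}+e^{-cd/(1+{\rm Re})}\big),\tag{16}$$

*uniformly in $y$.*

*Proof.* For each $X_0$, let $\zeta$ be the difference between $z$ and the $N$th profile flow having pressure $P(X_0)$ at $X_0$. Let $e(X_0)$ be the norm of $\zeta$ on $[X_0-\ell,X_0+\ell]$. Choose a cutoff $\chi$ equal to one on that interval and supported in the window $I$. Apply Lemma 1 to $\chi\zeta$, and then use (12) and Lemmas 2 and 3. This gives

$$e(X_0)\le\big(C/\ell+C_\ell\varrho_0+C_{N,\ell}\tau\big)\|\zeta\|_I+C_{N,\ell}\tau^{N+1}.\tag{17}$$

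At the points $X_0+i\ell$ with $|i|\le2$, the true pressure differs from that of the profile flow by at most $C_\ell\varepsilon\|\zeta\|_I$. Since $\partial_Pz^N=O_N(\eta)$, recentering the profile flow at such a point changes it by at most $C_{N,\ell}\tau\|\zeta\|_I$. A partition of unity therefore gives

$$\|\zeta\|_I\le C\max_{|i|\le2}e(X_0+i\ell)+C_{N,\ell}\tau\|\zeta\|_I .$$

Choose $\ell$ large, then $\varrho_0$ small, then $\tau_N$ small. With (17) we obtain

$$e(X_0)\le\tfrac12\max_{|i|\le2}e(X_0+i\ell)+C_N\tau^{N+1}.$$

Regularity bounds $e$ on every window. Iterating $\lfloor\delta d/2\ell\rfloor-1$ times gives (16) for $e(X_0)$. The embedding $A\subset L^\infty$ converts this into pointwise bounds at fixed $\psi$. The bound on $Y_1$ and the smoothness of the profile give the same bounds at fixed $y$. ∎

We now take $N=1$ and consider sections where the end term in (16) is at most $\tau^2$. Subscripts $c$ and $e$ denote values in the fluid at the center and at the edge. Error terms refer to the units of Sec. 2.

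**Velocity and pressure.** By (14),

$$u-u_e=\frac{\Gamma}{2\mu}(1-y^2)+O(\tau\eta),\qquad u=U+O(\tau),\qquad p=P+O(\tau^2),$$

$$\frac{dP}{dx}=-\frac{m}{\rm Re}\,\frac{\Gamma}{1-M^2}\,[1+O(\tau)].$$

The velocity is thus parabolic with relative error $O(\tau)$, even when $M$ is not small. The factor $1/(1-M^2)$ is that of classical one-dimensional isothermal pipe flow [11], obtained here from the full equations. It shows that the restriction $M<1$ cannot be removed from this description.

**Temperature.** Put $\mathcal A=\alpha/(1-M^2)$. Integrating (15) with $\theta_y(0)=0$ and $\theta_y+\theta/j=0$ at the wall gives

$$1-T_e=\frac{jm\Gamma^2}{3\mu\kappa}\,[\mathcal A(1+3b)-1]+O(\tau^2),$$

$$T_e-T(y)=\frac{m\Gamma^2}{24\mu\kappa}(1-y^2)\big[3\mathcal A(1-y^2+4b)+2(\mathcal A-1)(1+y^2)\big]+O(\tau^2).\tag{18}$$

For $\alpha=0$ this is the incompressible profile, proportional to $1-y^4$. Otherwise it also contains a $y^2$ term of the same or larger order.

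**Density.** Since the pressure is uniform across the channel up to $O(\tau^2)$,

$$\rho/\rho_e-1=\alpha(T_e-T)+O(\tau^2).$$

We rewrite (18) in terms of the actual velocity. In the term containing $\mathcal A-1$, replacing $\mathcal A$ by $\alpha$ costs only $O(\tau^2)$. In dimensional variables the result is

$$\boxed{\ \frac{\rho(y)}{\rho_e}=1+\frac{\alpha\mu}{\kappa}\left[\frac{\alpha T_0\,(u^2-u_e^2)}{2(1-M^2)}+\frac{\alpha T_0-1}{3}\,(u_c-u_e)^2\Big(1-\frac{y^4}{h^4}\Big)\right]+O(\tau^2)\ }\tag{19}$$

For small $M$, this is the balance of heating and cooling studied formally in Ref. [6].

For an ideal gas, $\alpha T_0=1$. With heat-capacity ratio $\gamma$, Prandtl number ${\rm Pr}$, and mean velocity $\bar u$, Eq. (19) becomes

$$\frac{\rho(y)}{\rho_e}=1+\frac{(\gamma-1)\,{\rm Pr}}{1-\gamma\bar u^2/c^2}\;\frac{u^2-u_e^2}{2c^2}+O(\tau^2).\tag{20}$$

For a two-dimensional monatomic gas ($\gamma=2$) at $\bar u=c/2$, the denominator doubles the low-Mach-number prediction.

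The sign of the effect is a rigorous consequence. Suppose $\alpha T_0\ge1$ and ${\rm Re}\ge1$. At $y=0$ the explicit correction in (19) is then $\gtrsim m\eta\ge\tau/2$, which exceeds the error for small $\tau$. Every regular solution therefore has $\rho_c>\rho_e$ away from the ends. Equation (1) predicts the opposite inequality.

## 4. Conclusions

Steady heat-conducting channel flows with large density changes exist whenever the flow is isothermally subsonic and the pressure falls slowly on the scale of the entrance length $(1+{\rm Re})h$. Away from the ends, their profiles are determined to all orders by the local pressure. Equation (19) gives the density distribution. It depends on the transport coefficients, which an isentropic argument cannot capture.

The condition $\tau\le\tau_0$ covers two regimes. With a fixed slip length, it allows Mach numbers up to a threshold that is the same for all ${\rm Re}\ge1$. With a sufficiently large slip length, it allows any $M\le M_*<1$, including $\bar u=c/2$ for a monatomic gas.

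We have not evaluated $\tau_0$ numerically. The proofs do not cover no-slip walls, thermal creep, asymmetric flows, or stability in time. Unlike Refs. [8,9], Theorem 1 does not prescribe inlet and outlet data. Theorem 2 shows that such data, among regular solutions, affect the interior profile only within the error (16).

The channel simulated in Ref. [1] is only a few widths long and empties into a vacuum, so our theorems do not apply to it directly. We can suggest, without proof, why its density had a central dip. Its walls re-emit particles with an unweighted half-Maxwellian, a rule known not to maintain the nominal temperature [12]. Such particles leave with mean energy $k_BT_0$. Particles arriving from a two-dimensional ideal gas at temperature $T_g$ carry $3k_BT_g/2$. The two balance at $T_g=2T_0/3$, and the reported mean temperature in the central region, $0.75\,T_0$, lies between this value and the source temperature. The dip may therefore be an entrance effect, in which a hot core is cooled by the walls. For a long channel with properly thermalizing walls, Eq. (20) predicts a central maximum.
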